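\documentclass[twocolumn,pre]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title{Dense soliton gas and its synthesis with logarithmic precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically how many digits are needed to generate a dense soliton gas of the focusing one-dimensional Nonlinear Schr{\"o}dinger (NLS) equation.
Such a gas is modeled by $N$-soliton solutions with random phases.
The usual formulas for them are exponentially ill-conditioned, and $N\sim 100$ is reached with about a hundred digits.

We prove that this ill-conditioning can be removed.
For arbitrary distinct eigenvalues and arbitrary soliton positions, the wavefield at any point of space and time is given by a linear system of size $2N$ whose matrix has entries bounded by $2$ and, with high probability, condition number $\OO(N^{2}\ln N)$.
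The bound is uniform in the soliton density and in the distances between the eigenvalues.
For the ensembles used in soliton gas studies, we obtain an algorithm that takes $\OO(N^{2}\ln N)$ operations per point and only $\OO(\ln N)$ bits of precision.
In the same model of round-off, the standard dressing recursion requires at least $N/2$ bits for an explicit gas of fixed density.
\end{abstract}

\maketitle

\section{Introduction}
\label{Sec:Intro}

Soliton gas, a large random ensemble of interacting solitons, has become one of the main models of integrable turbulence~\cite{zakharov2009,suret2024}.
For the focusing NLS equation, its dense regime was opened to direct study by Gelash and Agafontsev~\cite{gelash2018}.
They represented the gas by $N$-soliton solutions ($N$-SS) with random phases, generated these for $N=128$, and measured the statistics of the wavefield.
Their construction has since been used to model modulational instability~\cite{gelash2019}, to synthesize soliton gas in a water tank~\cite{suret2020}, and to test theoretical predictions for the intensity statistics, recently with $N=200$~\cite{congy2026}.

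The size of such a gas is limited by round-off.
According to~\cite{gelash2018}, with $16$ digits the determinant formula breaks down near $N=10$ and the dressing method near $N=30$, and $100$ digits were used to reach $N=128$.
The same obstacle is known for semiclassical soliton ensembles~\cite{lyng2007} and in optical communications~\cite{frumin2017}, and arbitrary precision remains the standard remedy~\cite{suret2024,biondini2026}.
Ballew, Bilman and Trogdon~\cite{ballew2026} describe the present situation in the same terms: superposing many solitons calls for extended precision because the linear system is exponentially ill-conditioned.
They avoid the problem for continuum KdV and mKdV gases with analytic spectral data on finitely many bands.
Prins and Wahls~\cite{prins2021} improved the accuracy of the recursion for KdV solitons.
Neither method covers NLS solitons with independent phases, and we know of no algorithm for them with a proved error growth slower than exponential in $N$.

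Here we show that the construction of~\cite{gelash2018} can be carried out for any $N$ with a number of digits that grows only as $\ln N$.
The $N$-SS is described by $2^{N}$ equivalent linear systems, labeled by one sign per soliton.
We choose the signs by minimizing an Ising energy that does not involve the phases, and this makes the matrix of the system bounded.
We then prove that the randomness of the phases bounds the inverse matrix by $\OO(N\ln N)$, and that the mean square norm of the solution does not exceed the sum of the soliton amplitudes.
These estimates hold at every density, including soliton condensates.
They lead to two algorithms with complete round-off bounds.
All results of the paper are analytical; we report no simulations.

Several ingredients are taken from earlier work.
Changing the signs is the transfer of poles between the columns of a Riemann--Hilbert problem, used in asymptotic analysis~\cite{deift1996,kamvissis2003,lyng2007} and in numerical inverse scattering~\cite{trogdon2012}.
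The relation between multi-soliton solutions and Ising chains is also known~\cite{loutsenko1999}.
Bounding matrix entries by maximizing a determinant is a classical idea~\cite{knuth1985}, and our search by one- and two-sign flips is the analog of that of Mehrmann and Poloni~\cite{mehrmann2012}.
We use fractional moments as in localization theory~\cite{aizenman1993}, the viewpoint of smoothed analysis~\cite{sankar2006}, and fast elimination for Cauchy-like matrices~\cite{gohberg1995,poloni2010}.
Our contribution is the proof that a suitable choice of signs makes the random-phase $N$-soliton problem well-conditioned, together with the resulting bounds on precision.

Section~\ref{Sec:Solitons} derives the linear systems from the dressing method.
Section~\ref{Sec:Methods} describes the algorithms, Section~\ref{Sec:Results} states and proves the error bounds, and Section~\ref{Sec:Conclusions} concludes.

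\section{Dressing method and multi-soliton solutions}
\label{Sec:Solitons}

We consider the equation
\begin{equation}\label{NLS}
i\psi_t+\tfrac12\psi_{xx}+|\psi|^2\psi=0.
\end{equation}
A soliton with amplitude $a_n>0$, velocity $v_n$, position $x_n$ and phase $\theta_n\in[0,2\pi)$ is described by
\begin{equation}\label{data}
\mu_n=a_n+iv_n,\quad \omega_n=e^{\mu_n(x-x_n)+i\mu_n^2t/2+i\theta_n}.
\end{equation}
Its Zakharov--Shabat eigenvalue~\cite{zakharov1972} is $\lambda_n=i\mu_n/2$, and we use the spectral parameter $z=-2i\lambda$.
Throughout the paper $N\ge2$, the numbers $\mu_n$ are distinct, the point $(x,t)$ is fixed, and
$$
S=\sum_{n=1}^N a_n .
$$
The Euclidean norm of a vector is $|\cdot|$, the operator norm of a matrix is $\|\cdot\|$, and the star means complex conjugation.

The dressing method~\cite{zakharov1978} starts from the vectors $\mathbf q_n=(1,\omega_n)^T$ and builds the matrices
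\begin{equation}\label{chi}
\chi_n(z)=I-P_n+b_n(z)P_n,\quad b_n(z)=\frac{z-\mu_n}{z+\mu_n^*},
\end{equation}
where $P_n$ is the orthogonal projector onto $\chi_{n-1}(\mu_n)\cdots\chi_1(\mu_n)\mathbf q_n$.
The $N$-SS is
\begin{equation}\label{dressing}
\psi=\sum_{n=1}^N 2a_n(P_n)_{21},
\end{equation}
so that $|\psi|\le S$.
Up to a shift of all phases by $\pi$, this is the recursion of~\cite{gelash2018}.

The product $D=\chi_N\cdots\chi_1$ is regular for $\mathrm{Re}\,z\ge0$, tends to $I$ at infinity, and satisfies
\begin{equation}\label{Dprop}
\begin{gathered}
D(\mu_n)\mathbf q_n=0,\quad \det D=\prod_n b_n,\\
D(z)D(-z^*)^\dagger=I,\quad D_{21}=-\psi/z+\OO(z^{-2}).
\end{gathered}
\end{equation}
It does not depend on the order in which the solitons are added.
Indeed, if $\tilde D$ corresponds to another order, then by Eq.~(\ref{Dprop}) the matrix $\tilde DD^{-1}$ has no poles, and so equals $I$.

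Now take arbitrary signs $s_n=\pm1$, let $B_\pm$ be the product of those $b_n$ for which $s_n=\pm1$, and put
\begin{equation}\label{M}
M(z)=D(z)\,\diag\bigl(B_+^{-1}(z),B_-^{-1}(z)\bigr).
\end{equation}
Then $\det M=1$ and $M(z)M(-z^*)^\dagger=I$.
Hence the columns of $M$ are related by
\begin{equation}\label{sym}
\mathbf M_2(z)=E\,[\mathbf M_1(-z^*)]^*,\quad E=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
We introduce
\begin{equation}\label{Omega}
z_n=s_na_n+iv_n,\quad \Omega_n=\omega_n\prod_{m\ne n}b_m(\mu_n)^{-s_m},
\end{equation}
and set $c_n=\Omega_n$ for $s_n=1$ and $c_n=1/\Omega_n^*$ for $s_n=-1$.
In both cases $c_n$ is $e^{i\theta_n}$ times a number independent of the phases.

Since $b_n'(\mu_n)=1/(2a_n)$, the condition $D(\mu_n)\mathbf q_n=0$ gives
\begin{align*}
\mathrm{Res}_{\mu_n}\mathbf M_1&=-2a_n\Omega_n\mathbf M_2(\mu_n), & s_n&=1,\\
\mathrm{Res}_{\mu_n}\mathbf M_2&=-2a_n\Omega_n^{-1}\mathbf M_1(\mu_n), & s_n&=-1.
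\end{align*}
By the symmetry~(\ref{sym}), the column $\mathbf M_1$ therefore has only the simple poles $z_n$, with residues $-2a_nc_n\mathbf M_2(z_n)$.
Choose $g_n$ with $g_n^2=2a_nc_n$, write $n'=n+N$, and define
\begin{equation}\label{r}
\mathbf r_n=g_n\mathbf M_2(z_n),\quad \mathbf r_{n'}=g_n^*\mathbf M_1(-z_n^*)=-E\mathbf r_n^*.
\end{equation}
With the unit vectors $\mathbf e_{1,2}$, the partial fraction expansions are
\begin{equation}\label{partial}
\mathbf M_1=\mathbf e_1-\sum_m\frac{g_m\mathbf r_m}{z-z_m},\quad
\mathbf M_2=\mathbf e_2-\sum_m\frac{g_m^*\mathbf r_{m'}}{z+z_m^*}.
\end{equation}
Let $\mathbf y\in\mathbb C^{2N}$ consist of the second components of $\mathbf r_1,\dots,\mathbf r_{2N}$.
Substituting Eq.~(\ref{partial}) into Eq.~(\ref{r}), and reading $\psi$ from $M_{21}$ at infinity, we find
\begin{equation}\label{system}
W\mathbf y=\boldsymbol\gamma,\quad \psi=\boldsymbol\gamma^T\mathbf y,
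\end{equation}
where $\boldsymbol\gamma=(g_1,\dots,g_N,0,\dots,0)^T$ and
\begin{equation}\label{W}
W=\begin{pmatrix}I&A\\A^T&-I\end{pmatrix},\quad A_{nm}=\frac{g_ng_m^*}{z_n+z_m^*}.
\end{equation}
The matrix $A$ is Hermitian, with $A_{nn}=s_n|c_n|$, and $W=W^T$.
All choices of the signs give the same $\psi$.

\section{Numerical methods}
\label{Sec:Methods}

We describe two methods.
Method~(a) is almost insensitive to close eigenvalues, and method~(b) is faster.
Put
$$
h_n=\ln|\omega_n|,\quad J_{nm}=-\ln|b_m(\mu_n)|=J_{mn}>0
$$
for $n\ne m$.
The size of the data is measured by
\begin{align}
\Lambda&=2\pi+\max_n\Bigl|\mu_n(x-x_n)+\frac{i\mu_n^2t}{2}\Bigr|+\max_{n\ne m}J_{nm},\nonumber\\
R&=\frac{\max_n a_n}{\min\{\min_n a_n,\ \min_{n\ne m}|\mu_n-\mu_m|\}}.\label{size}
\end{align}
Consider, for example, the ensembles of~\cite{gelash2018} with equal amplitudes and Gaussian velocities, in a box of length proportional to $N$ at $t=0$.
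Then $\Lambda=\OO(N\sqrt{\ln N})$ and $R=\OO(N^2)$ with probability close to one.

We use the standard model of arithmetic with $\beta$ bits~\cite{higham2002}: each operation and elementary function has relative error $\OO(2^{-\beta})$, and there is no overflow or underflow.
The input consists of the exponents in Eq.~(\ref{data}) and the numbers $\mu_n-\mu_m$ and $\mu_n+\mu_m^*$, each rounded to $\beta$ bits.
From now on, the constants in $\OO(\cdot)$ are absolute.

\subsection{Choice of the signs}

By Eq.~(\ref{Omega}),
\begin{equation}\label{field}
\ln|c_n|=s_n\Bigl(h_n+\sum_{m\ne n}J_{nm}s_m\Bigr).
\end{equation}
The sum describes the shift of the $n$th soliton by all the others and can be of order $N$, so the signs have to be chosen jointly.
We use the energy
\begin{equation}\label{energy}
\mathcal H(s)=\frac12\sum_n h_ns_n+\frac12\sum_{n<m}J_{nm}s_ns_m.
\end{equation}
Let $s^{\mathcal F}$ be obtained by flipping the signs in a set $\mathcal F$, and let $A_{\mathcal F}$ be the corresponding principal submatrix of $A$ for the signs $s$.
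Since $|z_n-z_m|/|z_n+z_m^*|=e^{-s_ns_mJ_{nm}}$, the Cauchy determinant formula gives
\begin{align}
\ln|\det A_{\mathcal F}|&=\sum_{n\in\mathcal F}\ln|c_n|-2\sum_{\substack{n<m\\ n,m\in\mathcal F}}J_{nm}s_ns_m\nonumber\\
&=\mathcal H(s)-\mathcal H(s^{\mathcal F}).\label{gain}
\end{align}
We call this number the gain of the flip.

The search starts from any signs, for instance those found at the neighboring grid point.
At each step it performs the flip with the largest computed gain, and it stops when this gain is at most $1/2$.
Method~(a) examines all flips of one or two signs, at a cost of $\OO(N^2)$ operations per step.
Method~(b) examines single flips and updates the sums~(\ref{field}), at a cost of $\OO(N)$.
We store $h_n$ and $J_{nm}$ in fixed point with error at most $1/(20N)$ and add them exactly.
This takes $\OO(\ln N\Lambda)$ bits and gives every gain to within $0.1$.
The search does not involve the phases.

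Let $\Delta$ be the largest true gain among the examined flips, or zero if all gains are negative.
Then $|A_{nn}|=|c_n|\le e^{\Delta}$, and for $n\ne m$
$$
|A_{nm}|^2=\frac{4a_na_m|c_nc_m|}{|z_n+z_m^*|^2}=|c_nc_m|\,\bigl|1-e^{-2s_ns_mJ_{nm}}\bigr|.
$$
The last expression is less than $|c_nc_m|$ for equal signs and less than $|\det A_{\{n,m\}}|$ for opposite signs.
The middle one is at most $4R^2|c_nc_m|$.
Thus
\begin{equation}\label{entries}
|A_{nm}|\le R_0e^{\Delta},
\end{equation}
with $R_0=1$ in method~(a) and $R_0=2R$ in method~(b).
At termination $\Delta\le0.6$, so that
\begin{equation}\label{bounded}
|c_n|\le2,\quad |A_{nm}|\le2R_0,\quad |\boldsymbol\gamma|^2\le4S.
\end{equation}

To count the steps, let $\mathcal G=\mathcal H(s)-\min\mathcal H$ and $\ell=\ln(R_0\sqrt N)$.
Initially $\mathcal G\le N^2\Lambda$.
Equations~(\ref{gain}) and~(\ref{entries}) with Hadamard's inequality give $\mathcal G\le N(\Delta+\ell)$.
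Each performed step lowers $\mathcal G$ by at least $\max\{0.4,\Delta-0.2\}$.
While $\mathcal G\ge2N(\ell+1)$, this decrease is at least $\mathcal G/(2N)$, so $\mathcal G$ falls geometrically.
Afterwards at most $5N(\ell+1)$ steps remain.
The total number of steps is $\OO(N\ln N\Lambda R_0)$.

\subsection{Solution of the linear system}

Once the signs are fixed, we compute $g_n$ by summing logarithms in Eq.~(\ref{Omega}) and exponentiating.
Each sum has $N$ terms of size $\OO(\Lambda)$, so $g_n$ and $A_{nm}$ have relative errors $\OO(N^2\Lambda2^{-\beta})$.
Method~(a) then solves the real form of Eq.~(\ref{system}) by Householder QR factorization, in $\OO(N^3)$ operations.

Method~(b) eliminates the solitons one at a time.
Put $z_{n'}=-z_n^*$, and let $F$ be the $2N\times2$ matrix with rows $f_n=(0,g_n)$ and $f_{n'}=(-g_n^*,0)$.
Then $\boldsymbol\gamma=F\mathbf e_2$ and
\begin{equation}\label{generator}
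W_{jk}=\frac{\det(f_j,f_k)}{z_j-z_k},\quad j\ne k.
\end{equation}
Equivalently, $ZW-WZ=FE^TF^T$ with $Z=\diag(z_j)$.
We store only $F$ and the diagonal of $W$.

Let the label $\circ$ denote the two indices $n,n'$ being eliminated, and $\bullet$ the remaining ones.
With $L=W_{\bullet\circ}W_{\circ\circ}^{-1}$, one step is
\begin{equation}\label{step}
\tilde W=W_{\bullet\bullet}-LW_{\circ\bullet},\quad \tilde F=F_\bullet-LF_\circ.
\end{equation}
By the symmetry of $W$, with $\tilde{\boldsymbol\gamma}=\tilde F\mathbf e_2$,
\begin{equation}\label{sum}
\boldsymbol\gamma^TW^{-1}\boldsymbol\gamma=\boldsymbol\gamma_\circ^TW_{\circ\circ}^{-1}\boldsymbol\gamma_\circ+\tilde{\boldsymbol\gamma}^T\tilde W^{-1}\tilde{\boldsymbol\gamma}.
\end{equation}
We add the first term to a running sum and continue with $\tilde W$ and $\tilde F$.

The step preserves the form~(\ref{generator}), whatever the values of $F$ and of the diagonal.
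Indeed, $V=(-L,I)$ satisfies $VW=(0,\tilde W)$ and $VF=\tilde F$, so that
$$
Z_\bullet\tilde W-\tilde WZ_\bullet=V(ZW-WZ)V^T=\tilde FE^T\tilde F^T.
$$
It is therefore enough to update $F$ and the diagonal, which takes $\OO(N)$ operations.
After $N$ steps the running sum equals $\psi$.

\section{Results}
\label{Sec:Results}

We assume that the phases $\theta_n$ are independent, with probability densities at most $\sigma/(2\pi)$.
Uniform phases correspond to $\sigma=1$.
Probabilities and averages $\langle\cdot\rangle$ refer to the phases.
All other parameters are arbitrary; if they are random and independent of the phases, the statements hold for each of their realizations.

\medskip
\noindent\textbf{Theorem 1.}
{\it For any signs chosen independently of the phases, $W$ is almost surely invertible, and
\begin{gather}
\langle|\mathbf y|^2\rangle\le\sigma S,\label{ybound}\\
\Prob\bigl(\|W^{-1}\|>2\sigma T\bigr)\le\frac{6N\ln T}{T},\quad T\ge3.\label{invbound}
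\end{gather}
For the signs of method~(a), also $\|W\|\le2N+1$.
The condition number of $W$ is then $\OO(\sigma N^2p^{-1}\ln(N/p))$ with probability at least $1-p$.}

\medskip
\noindent\textbf{Theorem 2.}
{\it Let $0<\varepsilon,p\le1/2$.
With probability at least $1-p$, the computed value $\hat\psi$ satisfies $|\hat\psi-\psi(x,t)|\le\varepsilon S/N$ in each of the following cases.

Method~(a), which takes $\OO(N^3\ln N\Lambda)$ operations, is run with
\begin{equation}\label{bitsA}
\beta=\log_2\frac{\sigma N^4\Lambda\ln(N/p)}{\varepsilon p}+\OO(1).
\end{equation}

Method~(b), which takes $\OO(N^2\ln N\Lambda R)$ operations, is run with
\begin{equation}\label{bitsB}
\beta=\OO\Bigl(\ln\frac{\sigma N\Lambda R}{\varepsilon p}\Bigr).
\end{equation}}

Here $S/N$ is the average soliton amplitude.
The operation counts and the bound on $\|W\|$ follow from Section~\ref{Sec:Methods}.
We prove the remaining statements in turn.

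\medskip
\textit{Size of the solution.}
By Eq.~(\ref{r}), $|\mathbf y|^2=\sum_{n\le N}|\mathbf r_n|^2$.
Fix $n$ and add the $n$th soliton last.
Let $\mathbf u,\mathbf w$ be the columns of the matrix~(\ref{M}) built from the other $N-1$ solitons and evaluated at $z=\mu_n$.
They do not depend on $\theta_n$, and $\det(\mathbf u,\mathbf w)=1$.
The last projector $P$ projects onto $\mathbf u+\Omega_n\mathbf w$, and the last dressing factor equals $I-P$ at $z=\mu_n$.

For $s_n=1$ this gives
$$
|\mathbf M_2(z_n)|=|(I-P)\mathbf w|=\frac{1}{|\mathbf u+\Omega_n\mathbf w|}.
$$
For $s_n=-1$, using Eq.~(\ref{sym}), it gives
$$
|\mathbf M_2(z_n)|=|\mathbf M_1(\mu_n)|=|(I-P)\mathbf u|=\frac{|\Omega_n|}{|\mathbf u+\Omega_n\mathbf w|}.
$$
In both cases
\begin{equation}\label{rn}
|\mathbf r_n|^2=\frac{2a_n|\Omega_n|}{|\mathbf u+\Omega_n\mathbf w|^2}.
\end{equation}
The denominator equals $d_0+d_1\cos(\theta_n+\mathrm{const})$, where $d_0=|\mathbf u|^2+|\Omega_n|^2|\mathbf w|^2$ and $d_1=2|\Omega_n||\mathbf u^\dagger\mathbf w|$.
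These numbers satisfy
$$
d_0^2-d_1^2\ge4|\Omega_n|^2\bigl(|\mathbf u|^2|\mathbf w|^2-|\mathbf u^\dagger\mathbf w|^2\bigr)=4|\Omega_n|^2.
$$
The uniform average of $1/(d_0+d_1\cos\theta)$ is $(d_0^2-d_1^2)^{-1/2}$.
Hence $\langle|\mathbf r_n|^2\rangle\le\sigma a_n$, which proves Eq.~(\ref{ybound}).

\medskip
\textit{Size of the inverse matrix.}
Change the sign of the last $N$ rows of $W$ and group the indices in pairs $(n,n')$.
We obtain a matrix $K$ with the same singular values and with $2\times2$ blocks
$$
K_{nm}=\begin{pmatrix}\delta_{nm}&A_{nm}\\-A_{nm}^*&\delta_{nm}\end{pmatrix}.
$$
Matrices of the form $\bigl(\begin{smallmatrix}\xi&\zeta\\-\zeta^*&\xi^*\end{smallmatrix}\bigr)$ are quaternions.
Their operator norm is $(|\xi|^2+|\zeta|^2)^{1/2}$ and is multiplicative.
Inverses and block Schur complements of matrices with quaternion blocks again have quaternion blocks.

We may take $g_n\propto e^{i\theta_n/2}$, so that $A_{nm}\propto e^{i(\theta_n-\theta_m)/2}$.
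Then
$$
K=U(U^{-2}+K_0)U,
$$
where $K_0$ does not depend on the phases and $U$ is block diagonal with blocks $U_n=\diag(e^{i\theta_n/2},e^{-i\theta_n/2})$.
The Schur complement of $U^{-2}+K_0$ onto the $n$th block is $U_n^{-2}$ plus a quaternion independent of $\theta_n$.
Its norm is at least $|1+\xi e^{i\theta_n}|$ for some $\xi$ independent of $\theta_n$, and so is almost surely nonzero.
By induction on the number of blocks, $K$ and all its block principal submatrices are almost surely invertible.

Let $G=K^{-1}$ and $\kappa_n=\|G_{nn}\|$, so that $\kappa_n\le|1+\xi e^{i\theta_n}|^{-1}$.
For $\tau>1$, the disk of radius $1/\tau$ around $-1$ is seen from the origin at the angle $2\arcsin(1/\tau)\le\pi/\tau$.
With the other phases fixed, we thus have $\Prob(\kappa_n>\tau)\le\sigma/\tau$, which is trivially true for $\tau\le1$ as well.
Integrating over $\tau$,
\begin{equation}\label{frac}
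\langle\kappa_n^\alpha\rangle_{\theta_n}\le\frac{\sigma^\alpha}{1-\alpha},\quad 0<\alpha<1.
\end{equation}

The off-diagonal blocks are controlled by the symmetry $W=W^T$, which implies $\|G_{nm}\|=\|G_{mn}\|$.
Let $G^{(n)}$ be the inverse of $K$ with the $n$th block row and column deleted, and let $\kappa_m^{(n)}=\|G^{(n)}_{mm}\|$.
The Schur complement identity
$$
G_{mn}G_{nn}^{-1}G_{nm}=G_{mm}-G^{(n)}_{mm}
$$
and the multiplicativity of the norm give $\|G_{nm}\|^2\le\kappa_n(\kappa_m+\kappa_m^{(n)})$.
Therefore
\begin{equation}\label{Gsum}
\|G\|^2\le\sum_{n,m}\|G_{nm}\|^2\le\Bigl(\sum_n\kappa_n\Bigr)^2+\sum_{n\ne m}\kappa_n\kappa_m^{(n)}.
\end{equation}

The quantity $\kappa_m^{(n)}$ does not depend on $\theta_n$ and obeys Eq.~(\ref{frac}) with respect to $\theta_m$.
Averaging first over $\theta_n$, we get
$$
\langle(\kappa_n\kappa_m^{(n)})^\alpha\rangle\le\frac{\sigma^{2\alpha}}{(1-\alpha)^2}.
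$$
Take $\alpha=1-1/\ln T$ and put $p_0=eN\ln T/T$.
The power $\alpha$ is subadditive, so Markov's inequality gives
\begin{gather*}
\Prob\Bigl(\sum_n\kappa_n>\sigma T\Bigr)\le\frac{NT^{-\alpha}}{1-\alpha}=p_0,\\
\Prob\Bigl(\sum_{n\ne m}\kappa_n\kappa_m^{(n)}>\sigma^2T^2\Bigr)\le p_0^2.
\end{gather*}
Together with Eq.~(\ref{Gsum}), this proves Eq.~(\ref{invbound}) for $p_0\le1$; otherwise that bound is trivial.
The choice $T=\OO(Np^{-1}\ln(N/p))$ completes the proof of Theorem~1.
The argument used only that $A$ is Hermitian with the stated dependence on the phases.
It therefore applies also to the submatrix of $W$ belonging to any fixed subset of the solitons.

\medskip
\textit{Round-off in method~(a).}
Choose $T\ge3$ with $12N\ln T/T\le p$, and put $X^2=2\sigma S/p$.
Then $|\boldsymbol\gamma|\le X$ by Eq.~(\ref{bounded}).
By Theorem~1, with probability at least $1-p$ we have both $|\mathbf y|\le X$ and $\|W^{-1}\|\le2\sigma T$.
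On this event, let $\hat{\mathbf y}$ be any vector with
\begin{equation}\label{residual}
|W\hat{\mathbf y}-\boldsymbol\gamma|\le\eta\,(|\hat{\mathbf y}|+|\boldsymbol\gamma|),\quad \eta\le\frac1{4\sigma T}.
\end{equation}
Then $|\hat{\mathbf y}-\mathbf y|\le(|\hat{\mathbf y}|+|\boldsymbol\gamma|)/2$, and so $|\hat{\mathbf y}|\le3X$.
Since $W$ is symmetric, $\boldsymbol\gamma^T\hat{\mathbf y}-\psi=\mathbf y^T(W\hat{\mathbf y}-\boldsymbol\gamma)$.
It follows that
\begin{equation}\label{error}
|\boldsymbol\gamma^T\hat{\mathbf y}-\psi|\le4\eta X^2=\frac{8\sigma S}{p}\,\eta.
\end{equation}
This estimate holds for any linear solver.
For example, for $1000$ solitons of unit amplitude with uniform phases, $p=0.01$ allows $T=2.1\times10^7$.
A residual $\eta=10^{-12}$ then implies an error below $10^{-6}$.

For a real system of order $k$, Householder QR returns the exact solution of a perturbed system, in which each matrix column and the right-hand side have relative errors $\OO(k^22^{-\beta})$ in the Euclidean norm (Ref.~\cite{higham2002}, Theorem~19.5).
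Here $k=4N$ and the entries are bounded by $2$.
Adding the errors made in forming $W$ and $\boldsymbol\gamma$, we obtain the residual $\eta=\OO(N^3\Lambda2^{-\beta})$.
The final scalar product contributes a further error $\OO(N^2\Lambda2^{-\beta}X^2)$.
The requirements $\eta\le1/(4\sigma T)$ and $\eta X^2\ll\varepsilon S/N$ are met by the precision~(\ref{bitsA}).

\medskip
\textit{Round-off in method~(b).}
Multiplying all $\mu_n$ by a positive constant at fixed $\omega_n$ multiplies $\psi$ by that constant, so we set $\max a_n=1$.
Then $|z_j-z_k|\ge1/R$ for $j\ne k$, and $S/N\ge1/R$.
Let $W_{[m]}$ be the submatrix of the first $m$ solitons, and apply Eq.~(\ref{invbound}) to each $m$.
With probability at least $1-p$, all the norms $\|W_{[m]}^{-1}\|$ are bounded by a number $Q$ polynomial in $\sigma NR/p$.
By Eq.~(\ref{bounded}), we may assume that $Q$ also bounds $N$, $R$, $\|W\|$ and $\|F\|$.

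The state of the computation after $n$ steps consists of the remaining rows of $F$, the remaining diagonal entries and the running sum.
Denote its exact value by $Y_n$ and its computed value by $\hat Y_n$.
Let $\Phi_{nm}$ be the exact map from step $n$ to step $m\ge n$, applied to an arbitrary state.
Since each step preserves Eq.~(\ref{generator}), $\Phi_{nm}$ can be evaluated at once: one assembles the matrix by Eq.~(\ref{generator}) and applies Eqs.~(\ref{step}) and~(\ref{sum}) to the whole block of solitons $n+1,\dots,m$.
This involves one matrix inversion and a fixed number of matrix products.

In particular, $Y_n=\Phi_{0n}(Y_0)$ is polynomially bounded in $Q$.
At the state $Y_n$, the inverse needed for $\Phi_{nm}$ is a submatrix of $W_{[m]}^{-1}$ and has norm at most $Q$.
Its norm stays below $2Q$ in a polynomially small neighborhood.
Hence there is an absolute constant $C$ with two properties.
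In the ball of radius $Q^{-C}$ around $Y_n$, all maps $\Phi_{nm}$ have Lipschitz constant at most $Q^C$.
One computed step from a point of this ball differs from the exact step by at most $\delta=Q^C\Lambda2^{-\beta}$.
Enlarging $C$, we also have $|\hat Y_0-Y_0|\le\delta$.

Assume $(N+2)Q^{3C}\delta\le1$.
We claim that
\begin{equation}\label{induction}
|\hat Y_m-Y_m|\le(m+1)Q^C\delta.
\end{equation}
Put $\check Y_0=Y_0$ and $\check Y_n=\Phi_{n-1,n}(\hat Y_{n-1})$.
If the claim holds before step $m$, then for all $n\le m$ we have $|\check Y_n-Y_n|\le NQ^{2C}\delta$ and $|\hat Y_n-\check Y_n|\le\delta$.
Both points therefore lie in the ball around $Y_n$.
Each term of the telescoping sum
$$
\hat Y_m-Y_m=\sum_{n=0}^m\bigl[\Phi_{nm}(\hat Y_n)-\Phi_{nm}(\check Y_n)\bigr]
$$
is then at most $Q^C\delta$, which proves Eq.~(\ref{induction}).
For $m=N$ we get $|\hat\psi-\psi|\le(N+1)Q^{2C}\Lambda2^{-\beta}$.
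This gives Eq.~(\ref{bitsB}) and completes the proof of Theorem~2.

\medskip
\textit{Comparison with the dressing recursion.}
No similar bound holds for the recursion~(\ref{chi})--(\ref{dressing}).
Consider the gas of fixed density
\begin{equation}\label{example}
a_n=1,\quad v_n=n/N,\quad x_n=50(n-1),
\end{equation}
with uniform phases, at $x=t=0$, and add the solitons in the order of their labels.
Here $\Lambda$ and $R$ are $\OO(N)$, so both our methods need $\OO(\ln N)$ bits.
We show that, for large $N$ and with probability at least $1-1/N$, relative errors below $2^{-N/2}$ in two entries of $\chi_1(\mu_N)$ can change the result of the recursion by at least $1/\sqrt2$.

For this gas $h_n=-50(n-1)$ and
$$
\ln2\le J_{nm}\le\ln\frac{3N}{|n-m|},\quad \sum_{m\ne n}J_{nm}<5N.
$$
Give the first $N-1$ solitons the signs that minimize their energy~(\ref{energy}), so that $|c_n|\le1$.
By Eq.~(\ref{field}), $s_n=-1$ is possible only for $n\le N/10+1$, and for such $n$ we have $J_{Nn}\le\ln4$.
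Consequently,
\begin{equation}\label{push}
|\Omega_N/\omega_N|=\exp\sum_{m<N}J_{Nm}s_m\ge2^{0.7N-4}.
\end{equation}

As before, $P_N$ projects onto $\mathbf u+\Omega_N\mathbf w$, where $\det(\mathbf u,\mathbf w)=1$ and hence $|\mathbf w|\ge1/|\mathbf u|$.
For the system of the first $N-1$ solitons, Eq.~(\ref{ybound}) gives $|\mathbf y|\le N$ with probability at least $1-1/N$.
Then $|\mathbf u|\le1+N|\boldsymbol\gamma||\mathbf y|=\OO(N^{5/2})$ by Eq.~(\ref{partial}).
For $|\zeta|=1$, the last term of Eq.~(\ref{dressing}) takes the value $\zeta$ if $\Omega_N$ is replaced by
$$
\Omega(\zeta)=-\frac{u_2-\zeta u_1}{w_2-\zeta w_1}.
$$
For one of $\zeta=\pm1$, and for one of $\zeta=\pm i$, the denominator has modulus at least $|\mathbf w|$, so that $|\Omega(\zeta)|\le\sqrt2|\mathbf u|^2$.
These two values of $\zeta$ are $\sqrt2$ apart, and one of them differs from the true last term by at least $1/\sqrt2$.
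By Eq.~(\ref{push}), it is produced by replacing $\omega_N$ with a number $\tilde\omega=\OO(N^52^{-0.7N})$.

The same effect is obtained by adding $(\tilde\omega-\omega_N)\chi_1(\mu_N)\mathbf e_2$ to the first column of $\chi_1(\mu_N)$, a matrix that enters only $P_N$.
Since $|\omega_1|=1$, the entries of this column have moduli $|1\pm b_1(\mu_N)|/2\ge1/4$.
Also $\|\chi_1(\mu_N)\|\le1$ and $|\omega_N|=e^{-50(N-1)}$.
The relative changes are thus below $2^{-N/2}$ for large $N$, as claimed.

\medskip
\textit{Role of the random phases.}
Some assumption on the phases is necessary.
If all $\omega_n=1$, the projectors $P_n$ coincide and $\psi=S$, the largest possible collision.
Now vary $\omega_N$ alone, and put $B=\prod_{m<N}b_m(\mu_N)$.
Then $P_N$ projects onto
$$
B(1+\omega_N)\,(1,1)^T+(1-\omega_N)\,(1,-1)^T.
$$
For $\omega_N=(1-B)/(1+B)$ the last term of Eq.~(\ref{dressing}) vanishes.
When the $\mu_n$ lie in a fixed compact subset of the open right half-plane, $B$ is exponentially small.
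An exponentially small change of the data then changes the exact field by $a_N$.

Very little randomness is enough, however.
Any prescribed phases can be shifted independently and uniformly within $\pm\pi/\sigma$.
Theorem~2 applies to the shifted solution, at the price of $\OO(\ln\sigma)$ additional bits.

\medskip
\textit{Statistics of the wavefield.}
The rare realizations on which the methods fail have a controlled effect on the statistics.
Project $\hat\psi$ onto the disk $|\hat\psi|\le S$, which does not increase the error.
Then Theorem~2 gives, for every $k\ge1$,
$$
\bigl|\langle|\hat\psi|^k\rangle-\langle|\psi|^k\rangle\bigr|\le S^k(k\varepsilon/N+p).
$$
For the probability $\mathcal P(H)=\Prob(|\psi|>H)$ of a large wave, it gives
$$
\mathcal P\Bigl(H+\frac{\varepsilon S}{N}\Bigr)-p\le\Prob(|\hat\psi|>H)\le\mathcal P\Bigl(H-\frac{\varepsilon S}{N}\Bigr)+p.
$$
The precision depends on $\varepsilon$ and $p$ only logarithmically.
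If $\Lambda$ and $R$ are polynomial in $N$, then $\OO(\ln N)$ bits allow $\varepsilon$ and $p$ to be any fixed negative powers of $N$.
By the union bound, the same precision suffices simultaneously for polynomially many grid points and realizations.

\section{Conclusions}
\label{Sec:Conclusions}

We have shown that the exponential loss of accuracy in the synthesis of dense NLS soliton gas comes from the formulas used, and can be avoided when the phases are random.
With the signs chosen by the Ising energy~(\ref{energy}), the $N$-SS is given by a linear system with condition number $\OO(N^2\ln N)$ with high probability, for all distinct eigenvalues, positions and times.
For the ensembles of Gelash and Agafontsev, Eq.~(\ref{bitsA}) shows that doubling the number of solitons costs about five additional bits.
The faster method needs $\OO(N^2\ln^3N)$ bit operations per point with ordinary multiplication.
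The dressing recursion, run at the precision that guarantees accuracy for the gas~(\ref{example}), needs at least of order $N^3$.

Our bounds concern the absolute error of the exact $N$-SS on the line.
They do not give relative accuracy in its exponentially small tails, and do not cover a subsequent time integration in a periodic box.
The constant in Eq.~(\ref{bitsB}) has not been optimized, and the largest $N$ accessible in ordinary double precision remains to be determined by an implementation.

Time enters the proofs only through the numbers $\omega_n$.
The results therefore hold also for the other flows of the focusing NLS hierarchy, such as the complex mKdV and Hirota equations, with the corresponding exponents in Eqs.~(\ref{data}) and~(\ref{size}).
The extension to breather gases, where the random phases enter differently, remains open.

\end{document}
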